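\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}

\title{Approximating the Entire Rate-Distortion Region of Robust Distributed Compression for Symmetric Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $\ell$ encoders observes a noisy version of one component of a Gaussian vector. The signal and the noise have arbitrary permutation-invariant covariance matrices. For every $j\geq k$, any $j$ of the messages must suffice to reconstruct the corresponding signal components with mean squared error $d_j$. The minimum rate for this task has been known only for special distortion tuples or special covariances. We give explicit formulas that approximate it for all tuples and all covariances. For nonnegatively correlated observations the error is at most $(2+\log(k+1))/k$ nats per encoder, whatever the number of encoders, the signal and noise parameters, and the distortions. For negatively correlated observations it is $O(\log\log\ell)$ with absolute constants. The rate of Gaussian Berger--Tung coding, by contrast, can exceed the optimum by an arbitrarily large amount. For the robust CEO problem we show further that layered Berger--Tung coding attains the whole multilevel tradeoff up to an error that is quadratic in the quantization noise.
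\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that several sensors compress correlated measurements separately, and that only some of their messages may reach the fusion center. Binning saves rate by removing the redundancy among the messages. That same redundancy is what protects the fusion center when messages are lost. How much rate does a prescribed degree of protection cost? The question joins Gaussian multiterminal source coding \cite{Oohama98,WTV08,WCW10} with multiple description coding \cite{Ozarow80,PPR05,WV09}, and neither subject is fully understood on its own. It was first studied for the CEO problem \cite{IPRP05,CB08}, where inner bounds and some boundary points were found.

Wang, Xie, Zhang, and Chen \cite{WXZC18} posed the question for a vector of target signals in correlated noise. Their model has $\ell$ encoders of common rate $r$ and a distortion threshold $d_j$ for each number $j=k,\dots,\ell$ of received messages. Under conditions that hold for small $d_k$ outside some degenerate cases, they showed that one Gaussian Berger--Tung layer minimizes $r$ for the given $d_k$. They also showed that, at this rate, it minimizes $d_{k+1},\dots,d_\ell$. This identifies a curve on the boundary of a region of dimension $\ell-k+2$. It does not give the rate needed to push some $d_j$ below that curve. Even for $k=\ell$, the available bounds do not meet in general \cite{Zhou22}.

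Approximations valid at all distortions are known in two special cases. If all encoders observe the same noiseless source, the problem is symmetric multiple description coding, for which Tian, Mohajer, and Diggavi \cite{TMD09} determined the rate to within $0.92$ bits. If two encoders serve a single decoder that wants the difference of their sources, lattice codes can beat Berger--Tung coding \cite{KP09}, and Wagner \cite{Wagner11} determined the rate to within one bit; see also \cite{MT10}.

This paper treats the whole model of \cite{WXZC18}, with no condition on the distortions. Our results are the following.
\begin{enumerate}
\item For nonnegatively correlated observations, an explicit formula gives the minimum rate to within $(2+\log(k+1))/k$ nats. The error is bounded by a universal constant, and it vanishes uniformly as $k$ grows.
\item For negatively correlated observations, a second formula gives the minimum rate to within $O(\log\log\ell)$.
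\item For nonnegative correlation the error can be made to vanish at high resolution. For the robust CEO problem it vanishes quadratically, which determines the tradeoff among all the distortions exactly to first order.
\end{enumerate}
These results are approximations, and the exact region remains open.

Our codes combine layered binning \cite{PPR05,IPRP05,CB08} with reduction modulo a lattice \cite{KM79,KP09}. The converse for the first result joins the signal-noise decomposition of \cite{Oohama98,WCW10,WXZC18} to the auxiliary-noise method of \cite{Ozarow80,TMD09}. These tools do not suffice for the other two results. For negative correlation, the bound of \cite{WXZC18} can miss a term of order $\log\ell$. We use a different decomposition at every scale and integrate the resulting inequalities. For the CEO problem, we replace the auxiliary noise by the observations of the missing encoders.

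Section \ref{sec:main} contains the definitions and the theorems. Sections \ref{sec:pos}, \ref{sec:neg}, and \ref{sec:fine} contain the proofs, and Section \ref{sec:conc} lists what remains open.

Notation: We write $[j]=\{1,\dots,j\}$, $S_{\mathcal A}=(S_i)_{i\in\mathcal A}$, $x^+=\max\{x,0\}$, and $\log^+x=(\log x)^+$. For random vectors, $\mmse(A|B)=\mathbb E\|A-\mathbb E[A|B]\|^2$. The indicator of an event is $\mathbf 1\{\cdot\}$. A minimum over an empty set is $\infty$. Logarithms are natural.

\section{Problem Definitions and Main Results}\label{sec:main}

Let $\ell\geq2$, and let $X$ and $Z$ be independent zero-mean Gaussian vectors in $\mathbb R^\ell$ with permutation-invariant covariance matrices. Put $S=X+Z$. The components of $X$ have variance $\gamma_X>0$ and correlation coefficient $\rho_X$, and those of $S$ have variance $\gamma_S$ and correlation coefficient $\rho_S$. The covariance matrix of $S_{[j]}$ has eigenvalue $a_j$ along the all-one vector and eigenvalue $b$ on its orthogonal complement, where
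\[
a_j=(1+(j-1)\rho_S)\gamma_S,\qquad b=(1-\rho_S)\gamma_S.
\]
With the convention $0/0=0$, let
\[
u_j=\Big(\frac{(1+(j-1)\rho_X)\gamma_X}{a_j}\Big)^2,\quad
v=\Big(\frac{(1-\rho_X)\gamma_X}{b}\Big)^2.
\]
The source emits independent copies of $(X,Z)$. Encoder $i$ sees $S_i^n$ and sends a message $C_i=\phi_i(S_i^n)$ from a finite set $\mathcal C_i$.

\begin{definition}[\cite{WXZC18}]
Fix $k\in[\ell]$. A tuple $(r,d_k,\dots,d_\ell)$ is achievable if for every $\epsilon>0$ there is a code with
\begin{align}
&\frac1{kn}\sum_{i\in\mathcal A}\log|\mathcal C_i|\leq r+\epsilon,\qquad |\mathcal A|=k,\label{eq:rate}\\
&\frac1{|\mathcal A|n}\mmse(X^n_{\mathcal A}|C_{\mathcal A})\leq d_{|\mathcal A|}+\epsilon,\qquad |\mathcal A|\geq k.\label{eq:dist}
\end{align}
The least achievable $r$ for given $(d_k,\dots,d_\ell)$ is denoted by $r^*$.
\end{definition}

The distortion obtained from the uncompressed $S_{[j]}$ is $d^{(j)}_{\min}=\gamma_X-(u_ja_j+(j-1)vb)/j$. We allow any $d_j\in(d^{(j)}_{\min},\gamma_X]$. The choice $d_j=\gamma_X$ removes the constraint at level $j$. Define
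\[
\Delta_j=j(d_j-d_{\min}^{(j)}),\quad x_j=\frac{\Delta_j}{u_j},\quad y_j=\frac{2\Delta_j}{(j-1)v},
\]
where division by zero gives $\infty$. Let $q_j\in(0,\infty]$ be the solution of
\begin{equation}
u_j\frac{a_jq}{a_j+q}+(j-1)v\frac{bq}{b+q}=\Delta_j.\label{eq:q}
\end{equation}
Thus $q_j$ is the largest variance of independent Gaussian quantization noise that meets $d_j$.

\begin{remark}
For $|\mathcal A|=j$, let $\bar S_{\mathcal A}=\frac1j\sum_{i\in\mathcal A}S_i$, and put
\begin{align*}
D_1&=\frac jn\mmse(\bar S^n_{\mathcal A}|C_{\mathcal A}),\\
D_2&=\frac1{(j-1)n}\sum_{i\in\mathcal A}\mmse(S_i^n-\bar S^n_{\mathcal A}|C_{\mathcal A}),
\end{align*}
with $D_2=0$ if $j=1$. The vector $X_{\mathcal A}-\mathbb E[X_{\mathcal A}|S_{\mathcal A}]$ is independent of $S_{\mathcal A}$. Hence (\ref{eq:dist}) with $\epsilon=0$ is equivalent to
\begin{equation}
u_jD_1+(j-1)vD_2\leq\Delta_j.\label{eq:D}
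\end{equation}
In particular, it implies $D_1\leq x_j$ and $D_2\leq y_j/2$.
\end{remark}

We begin with $\rho_S\geq0$. This case includes multiple description coding and the CEO problem, and it is the only one compatible with arbitrarily large networks. Let
\begin{align*}
r_0&=\max_{k\leq j\leq\ell}\frac12\log\Big(1+\frac b{q_j}\Big),\\
g_j&=\max_{k\leq i\leq j}\frac12\log^+\frac{a_i}{b+x_i},\qquad g_{k-1}=0,\\
\hat r_+&=r_0+\sum_{j=k}^\ell\frac{g_j-g_{j-1}}j.
\end{align*}

\begin{theorem}\label{thm:pos}
If $\rho_S\geq0$, then
\[
\hat r_+-\frac{c_k}2\leq r^*\leq\hat r_++c_k,\qquad c_k=\frac{2+\log(k+1)}k.
\]
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:pos}.
\end{IEEEproof}

\begin{remark}
\begin{enumerate}
\item Each observation is the sum of a common part and a private part of variance $b$. The private part costs $r_0$, which is set by the most demanding decoder and does not fall when more messages arrive. Any $j$ messages must also carry $g_j$ nats about the common part. Each nat that is first needed at level $j$ costs $1/j$ per encoder.
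\item Take $k=\ell$ and $\rho_X=-1/(\ell-1)$. Let $a_\ell\to\infty$ with $\gamma_X$, $b$, and $d_\ell<\gamma_X$ fixed. Then $\hat r_+=r_0$ stays fixed, while the Berger--Tung rate of \cite{WXZC18} tends to infinity. So that scheme has no bounded gap, as was known for $\ell=2$ \cite{KP09}.
\item For $b=0$ and $Z=0$, Theorem \ref{thm:pos} reduces to an approximation of the kind given in \cite{TMD09}, whose constant is better in that case.
\end{enumerate}
\end{remark}

For $\rho_S<0$, let $T=\min\{b,\ell a_\ell\}$. For $t>0$ and $a_j>0$, define
\[
\varphi_j(t)=\max\Big\{0,\ 1-\frac{x_j}{\min\{t,a_j\}},\ 1-\frac{y_j}t\Big\}.
\]
Let $f_1=\max_{k\leq j<\ell}\varphi_j$, with $f_1=0$ if $k=\ell$, and let
\begin{align*}
f_2(t)&=\begin{cases}\varphi_\ell(t),&t\leq T,\\ (1-1/\ell)(1-y_\ell/t)^+,&t>T,\end{cases}\\
\hat r_-&=\frac12\int_0^b\max\{f_1(t),f_2(t)\}\frac{dt}t.
\end{align*}

\begin{theorem}\label{thm:neg}
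If $\rho_S<0$, then
\[
\hat r_--4\leq r^*\leq\hat r_-+8+\frac72\log(6+\log\ell).
\]
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:neg}.
\end{IEEEproof}

\begin{remark}
The function $\max\{f_1(t),f_2(t)\}$ is roughly the fraction of an encoder's digits at variance scale $t$ that must be sent. As an example, take $k=\ell$, $v=0$, $0<a_\ell\leq b/\ell$, and $x_\ell=a_\ell/2$. Then $\hat r_-\geq\frac14\log\ell$, whereas the convex program of \cite{WXZC18} gives only $r^*\geq\frac12\log2$. We have not tried to optimize the constants in Theorem \ref{thm:neg}.
\end{remark}

Our last result sharpens Theorem \ref{thm:pos} at high resolution. Let $\tilde q_j=\min_{k\leq i\leq j}q_i$, so that $\tilde q_{k-1}=\infty$, and define
\begin{align*}
R_j(q)&=\frac12\log\Big(1+\frac{a_j}q\Big)+\frac{j-1}2\log\Big(1+\frac bq\Big),\\
\bar r&=\sum_{j=k}^\ell\frac{R_j(\tilde q_j)-R_j(\tilde q_{j-1})}j.
\end{align*}
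This is the rate of layered Gaussian Berger--Tung coding.

\begin{theorem}\label{thm:fine}
Let $\rho_S\geq0$ and $b>0$.
\begin{enumerate}
\item We have
\[
\frac1{2k}\log\frac{a_k}{b+x_k}\leq r^*-r_0\leq\frac1{2k}\log\frac{a_k}b.
\]
\item Suppose also that $\rho_X=1$ and $d_k<\gamma_X$. Let $\xi=q_k/b$, and let $j^*$ be the smallest minimizer of $q_j$. Then
\[
0\leq\bar r-r^*\leq\frac12\Big(\frac1k-\frac1{j^*}\Big)\big(\xi-\log(1+\xi)\big)\leq\frac{\xi^2}{4k}.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:fine}.
\end{IEEEproof}

\begin{remark}
If $u_k>0$, the gap in Part 1) vanishes as $d_k\to d^{(k)}_{\min}$, uniformly in the other distortions. Part 2) concerns the robust CEO problem, with possibly correlated noises. For $\rho_S>0$, the lower layers affect $\bar r$ at first order in $q_j/b$, so Part 2) identifies their effect exactly to that order. The gap is zero when $j^*=k$, which is the case treated in \cite{WXZC18}.
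\end{remark}

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

We need two coding lemmas. The first is the multilayer form of the Berger--Tung theorem \cite{Berger78,Tung78,PPR05,IPRP05,CB08}, applied to blocks of $N$ samples. Its one-layer version is \cite[Lemma 1]{WXZC18}. Block superscripts are omitted from now on.

\begin{lemma}\label{lem:BT}
Take $p$ test channels with input in $\mathbb R^N$, and thresholds $k\leq j_1\leq\dots\leq j_p\leq\ell$. Let $V_i^h$ be the output of channel $h$ on input $S_i$, all $\ell p$ channel uses being independent. Then the following tuple is achievable:
\begin{align*}
r&=\frac1N\sum_{h=1}^p\frac1{j_h}I\big(S_{[j_h]};V^h_{[j_h]}\,\big|\,V^1_{[j_h]},\dots,V^{h-1}_{[j_h]}\big),\\
d_j&=\frac1{jN}\mmse\big(X_{[j]}\,\big|\,V^h_{[j]}:j_h\leq j\big).
\end{align*}
\end{lemma}

Here each layer has its own codebook and bins. Layer $h$ is decoded from any $j_h$ messages, with the earlier layers as side information. By symmetry, the equal split of its sum rate meets all the Berger--Tung constraints. Dropping layers from the conditioning can only increase the expression for $r$.

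By \emph{Gaussian layers with noise levels} $s_k\geq\dots\geq s_\ell$ we mean that the layer with threshold $j$ adds Gaussian noise of variance $(1/s_j-1/s_{j-1})^{-1}$, where $s_{k-1}=\infty$. A decoder with $j$ messages then knows each of its $S_i$ up to independent noise of variance $s_j$. The rate is
\begin{equation}
\sum_{j=k}^\ell\frac{R_j(s_j)-R_j(s_{j-1})}j.\label{eq:layers}
\end{equation}
The choice $s_j=\tilde q_j$ shows that $r^*\leq\bar r$.

The second lemma is a standard consequence of averaging over lattices. It is proved in the Appendix.

\begin{lemma}\label{lem:lat}
Let $M>0$, and let $\mathcal S$ be a finite subset of $(0,M)$. There are lattices $\Lambda\subset\mathbb R^N$ such that, for each $s\in\mathcal S$ and $G\sim\mathcal N(0,sI_N)$, the following hold as $N\to\infty$.
\begin{enumerate}
\item $G$ can be recovered from $G\bmod\Lambda$ with probability tending to one.
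\item For every $Y$ independent of $G$,
\[
I(Y;(Y+G)\bmod\Lambda)\leq\frac N2\log\frac Ms+o(N).
\]
\end{enumerate}
\end{lemma}

Failures of recovery change the normalized distortion by only $o(1)$. To see this, project the estimate of $X_{[j]}$ onto the ball of radius $2\sqrt{jN\gamma_X}$, and use the uniform integrability of $\|X_{[j]}\|^2/N$. We therefore ignore such failures.

Now let $\rho_S\geq0$ and $\sigma^2=\rho_S\gamma_S$, so that $a_j=b+j\sigma^2$. On an enlarged probability space we can write $S_i=U+W_i$, where $U,W_1,\dots,W_\ell$ are independent Gaussians with variances $\sigma^2,b,\dots,b$. Put $w_j=1/(j(j+1))$ for $k\leq j<\ell$, and $w_\ell=1/\ell$. Summation by parts gives
\begin{gather}
\sum_jw_j=\frac1k,\qquad\hat r_+=r_0+\sum_jw_jg_j,\nonumber\\
\sum_jw_j\log(j+1)\leq\frac{\log(k+1)}k+\sum_{j>k}\frac1{j^2}\leq\frac{1+\log(k+1)}k.\label{eq:w}
\end{gather}

\subsection{Achievability}

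Assume first that $b>0$. Define $q\in(0,\infty)$ by
\[
\frac{bq}{b+q}=\frac k{k+1}\min_j\frac{bq_j}{b+q_j}.
\]
We use a lattice layer with threshold $k$, namely $L_i=(S_i+Q_i)\bmod\Lambda$. Here the $Q_i$ are independent Gaussians of variance $q$, and $\Lambda$ comes from Lemma \ref{lem:lat} with $M=\frac52(b+q)$. We also use Gaussian layers with noise levels
\[
s_j=\min_{k\leq i\leq j}\max\Big\{kb,\frac{x_i}{k+1}\Big\}.
\]

Consider the decoder with messages $[j]$, and let $G_i=W_i+Q_i$. We have $L_i-L_1\equiv G_i-G_1\pmod\Lambda$, and $G_i-G_1$ has variance $2(b+q)<M$. So the decoder recovers all the differences among the $S_i+Q_i$. It obtains $D_2\leq bq/(b+q)$, and (\ref{eq:q}) gives $(j-1)vD_2\leq k\Delta_j/(k+1)$. There are now two cases.
\begin{itemize}
\item If $x_j\geq k(k+1)b$, the Gaussian layers give $D_1\leq s_j\leq x_j/(k+1)$. Hence (\ref{eq:D}) holds.
\item Otherwise $s_j=kb$. The average of the $j$ noisy observations supplied by the Gaussian layers differs from $S_1+Q_1$ by a Gaussian vector. Its variance is $(1-1/j)b+q+kb/j<M$. So the decoder recovers $S_1+Q_1$, and hence every $S_i+Q_i$. Since $q\leq q_j$, (\ref{eq:D}) holds again.
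\end{itemize}

We next bound the rate of the lattice layer. Let $\bar G=\frac1k\sum_{i\leq k}G_i$. The tuple $L_{[k]}$ is a function of $(U+\bar G)\bmod\Lambda$ and of $(G_i-\bar G)_{i\leq k}$, and the latter is independent of $(U,\bar G)$. Lemma \ref{lem:lat} with $s=(b+q)/k$ therefore gives $I(U;L_{[k]})\leq\frac N2\log\frac{5k}2+o(N)$. Also $I(S_i;L_i|U)\leq\frac N2\log(1+b/q)$ by data processing. In the limit, the layer costs at most
\begin{equation}
r_0+\frac12\log\Big(1+\frac1k\Big)+\frac1{2k}\log\frac{5k}2.\label{eq:cost1}
\end{equation}

For the Gaussian layers, write $R_j(s)=\frac j2\log(1+b/s)+K_j(s)$, where $K_j(s)=\frac12\log(1+j\sigma^2/(b+s))$. Since $K_j$ increases with $j$, the rate (\ref{eq:layers}) is at most
\begin{equation}
\frac12\log\Big(1+\frac1k\Big)+\sum_jw_jK_j(s_j).\label{eq:cost2}
\end{equation}
We have $b+s_j\geq\min_{k\leq i\leq j}(b+x_i)/(k+1)$ and $\sigma^2\leq a_i/k$ for $i\geq k$. Hence
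\[
K_j(s_j)\leq g_j+\frac12\log\frac{(j+1)(k+1)}k.
\]
Add (\ref{eq:cost1}) and (\ref{eq:cost2}), and use (\ref{eq:w}). The total exceeds $\hat r_+$ by at most
\[
\log\Big(1+\frac1k\Big)+\frac{1+\log\frac52+2\log(k+1)}{2k}\leq c_k.
\]
If $b=0$, then $v=0$. We omit the lattice layer, and the first case above applies at every level.

\subsection{Converse}

All the lower bounds in this paper are continuous in the distortions. It therefore suffices to consider a code that satisfies (\ref{eq:rate}) and (\ref{eq:dist}) with $\epsilon=0$. Let $h_j$ be the average of $H(C_{\mathcal A})/n$ over the sets of size $j$. Then
\begin{equation}
r\geq\frac{h_k}k=\sum_{j=k}^{\ell-1}w_j\big((j+1)h_j-jh_{j+1}\big)+w_\ell h_\ell.\label{eq:tele}
\end{equation}

Let $|\mathcal A|=j\geq k$. We can write $U=\kappa\bar S_{\mathcal A}+U'$, where $\kappa=j\sigma^2/a_j\leq1$ and $U'$ is independent of $S_{\mathcal A}$ with variance $\sigma^2b/a_j$. Thus
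\begin{equation}
\frac1n\mmse(U|C_{\mathcal A})=\frac{\sigma^2(\kappa D_1+b)}{a_j}\leq\frac{\sigma^2(b+x_j)}{a_j}.\label{eq:U}
\end{equation}
Applying this also to subsets of $\mathcal A$ gives
\begin{equation}
\frac1n\mmse(U|C_{\mathcal A})\leq p_j:=\sigma^2e^{-2g_j}.\label{eq:p}
\end{equation}

We treat the private parts as in \cite{WCW10,WXZC18}. Suppose that $b>0$, and let $\delta_i=\frac1n\mmse(S_i|C_i,U)$. Write the average of $\delta_i$ over $\mathcal A$ as $\delta_{\mathcal A}=bq/(b+q)$, with $q\in(0,\infty]$. Given $(U,C_{\mathcal A})$, the $S_i$ are independent. Hence, for $j\geq2$, $D_2\geq\delta_{\mathcal A}$, and for all $j$,
\[
\frac jn\mmse(\bar S_{\mathcal A}|U,C_{\mathcal A})=\delta_{\mathcal A}.
\]
The variable $U$ is an observation of $\sqrt j\bar S_{\mathcal A}$ in independent Gaussian noise of precision $1/b-1/a_j$. Combining it linearly with the decoder's estimate shows that $1/\delta_{\mathcal A}\geq1/D_1+1/b-1/a_j$. This says that $D_1\geq a_jq/(a_j+q)$. Comparing (\ref{eq:q}) with (\ref{eq:D}) now gives $q\leq q_j$.

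Averaging over $\mathcal A$, we get $\frac1\ell\sum_i\delta_i\leq bq_j/(b+q_j)$ for every $j$. Also $H(C_i|U)\geq\frac n2\log(b/\delta_i)$. By Jensen's inequality, $\sum_iH(C_i|U)\geq\ell nr_0$, and this is trivially true if $b=0$. Since $H(C_{\mathcal A})=I(U;C_{\mathcal A})+\sum_{i\in\mathcal A}H(C_i|U)$, we obtain
\begin{equation}
h_j\geq jr_0+\frac1n\min_{|\mathcal A|=j}I(U;C_{\mathcal A})\geq jr_0+g_j.\label{eq:top}
\end{equation}
The last step is the Gaussian rate-distortion bound applied to (\ref{eq:p}).

For the other terms in (\ref{eq:tele}) we follow \cite{TMD09}. If $g_j=0$, we use $(j+1)h_j-jh_{j+1}\geq0$, which is Han's inequality \cite[Sec. 17.6]{CT06}. Otherwise, let $Y$ be $U$ plus independent Gaussian noise of variance $t=jp_j$. Write $H(C_{\mathcal A})=I(Y;C_{\mathcal A})+H(C_{\mathcal A}|Y)$, and apply Han's inequality to the conditional entropies. For sets of size $j$, bound $I(Y;C_{\mathcal A})$ from below using (\ref{eq:p}). For sets of size $j+1$, bound it from above by $I(Y;U)$. This gives
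\begin{align*}
(j+1)h_j-jh_{j+1}&\geq\frac{j+1}2\log\frac{\sigma^2+t}{p_j+t}-\frac j2\log\frac{\sigma^2+t}t\\
&\geq g_j-\frac{1+\log(j+1)}2.
\end{align*}
Substitute this and (\ref{eq:top}) with $j=\ell$ into (\ref{eq:tele}). By (\ref{eq:w}), $r\geq\hat r_+-c_k/2$.

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

Let $\theta=-\rho_S\gamma_S>0$, so that $a_j=b-j\theta$ and $\theta\leq b/\ell$. Then $\gamma_S\geq b/2$, and
\begin{equation}
a_j\geq b/\ell,\qquad ja_j\geq b/2\qquad(j<\ell).\label{eq:aj}
\end{equation}

\subsection{Achievability}

Put $\eta=1/(6+\log\ell)$. For $\tau\in(0,1)$, let $z_j=\eta x_j$ if $\tau a_j>(1-2\eta)x_j$, and let $z_j=\infty$ otherwise. A finite $z_j$ satisfies $z_j\leq a_j$. For each $\tau$ we construct a code with $D_1\leq\min\{z_j,a_j\}$ and $D_2\leq\eta y_j/2$ at every level $j$.

Only finitely many different codes arise, and we timeshare among them with $\tau$ uniform. If $x_j<\infty$, the set of $\tau$ with $z_j=\infty$ has measure at most $(1-2\eta)x_j/a_j$. So on average $D_1\leq(1-\eta)x_j$, and (\ref{eq:D}) holds.

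Fix $\tau$, and put
\[
m_j=\min\{z_j,\eta y_j/2\},\quad s=\min_{k\leq j<\ell}m_j,\quad s'=\min\{s,\eta y_\ell/2\}.
\]
Use Gaussian layers with noise level $s$ for $j<\ell$ and $s'$ for $j=\ell$. Since $a_k\leq b$, their rate is at most
\begin{align*}
&\frac{\ell-1}{2\ell}\log\Big(1+\frac b{s'}\Big)\\
&+\frac1{2\ell}\Big[\log\Big(1+\frac bs\Big)+\log\Big(1+\frac{a_\ell}{s'}\Big)-\log\Big(1+\frac{a_\ell}s\Big)\Big].
\end{align*}
Replacing each $\log(1+x)$ by $\log^+x$ lowers this expression by at most $\frac34\log2$.

If $z_\ell<s'$, we add one more layer with threshold $\ell$, choosing the cheaper of the following two.
\begin{itemize}
\item A Gaussian layer that lowers the noise level to $z_\ell$. It costs at most
\[
\frac12\log\frac{1+b/z_\ell}{1+b/s'}\leq\frac12\log\frac{2\min\{s',b\}}{z_\ell}.
\]
\item A lattice layer $(S_i+Q_i)\bmod\Lambda$, where $Q_i$ has variance $z_\ell$ and $M=3\ell a_\ell$. The sum $\sum_i(S_i+Q_i)$ has variance at most $2\ell a_\ell$. By Lemma \ref{lem:lat} the decoder recovers it, and the layer costs at most $\frac12\log(3\ell a_\ell/z_\ell)$ in the limit.
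\end{itemize}
Either layer gives $D_1\leq z_\ell$. The cheaper one costs at most $\frac12\log(3\min\{s',T\}/z_\ell)$.

We now write each logarithm as an integral against $dt/t$. Define $\psi_j^\tau(t)=\mathbf 1\{t\geq m_j\}$ and $f_1^\tau(t)=\mathbf 1\{t\geq s\}$. Let $f_2^\tau=\psi_\ell^\tau$ on $(0,T]$, and $f_2^\tau(t)=(1-1/\ell)\mathbf 1\{t\geq\eta y_\ell/2\}$ for $t>T$. Since $\frac34\log2+\frac12\log3<1.1$, the rate for this $\tau$ is at most
\begin{equation}
1.1+\frac12\int_0^b\max\{f_1^\tau(t),f_2^\tau(t)\}\frac{dt}t.\label{eq:ratetau}
\end{equation}
The next lemma compares the average of (\ref{eq:ratetau}) with $\hat r_-$.

\begin{lemma}\label{lem:comp}
Let $\mathcal J$ be a nonempty set of levels, and let $0<a\leq\min_{j\in\mathcal J}a_j$. Put $\varphi=\max_{j\in\mathcal J}\varphi_j$ and $t_0=\min_{j\in\mathcal J}\min\{x_j,y_j\}$. Define
\[
\Phi(t)=\begin{cases}\mathbf 1\{t\geq\eta t_0/2\},&t\leq a,\\ \int_0^1\max_{j\in\mathcal J}\psi_j^\tau(t)\,d\tau,&t>a.\end{cases}
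\]
Then
\[
\int_0^{\ell a}(\Phi-\varphi)^+\frac{dt}t\leq1+\log\frac4{\eta^3}+3\eta\log\ell.
\]
\end{lemma}
\begin{IEEEproof}
On $(0,a]$ we have $\varphi(t)=(1-t_0/t)^+$, so this range contributes at most $1+\log(2/\eta)$.

Let $t>a$. Each $\psi_j^\tau(t)$ is an indicator that is nondecreasing in $\tau$, so $\Phi(t)=\max_j\int_0^1\psi_j^\tau(t)d\tau$. We claim that each of these integrals is at most $\varphi_j(2t/\eta^2)+3\eta$. If $t\geq\eta y_j/2$, then $\varphi_j(2t/\eta^2)\geq1-\eta$, and the claim holds. Otherwise the integral vanishes unless $t\geq\eta x_j$ and $x_j/a_j<1/(1-2\eta)\leq3/2$. In that case it equals $1-(1-2\eta)x_j/a_j$, while $\varphi_j(2t/\eta^2)\geq1-\max\{\eta,x_j/a_j\}$. The claim follows.

Finally, $\varphi$ is nondecreasing with values in $[0,1]$. Hence $\int_0^\infty(\varphi(ct)-\varphi(t))\,dt/t\leq\log c$ for $c\geq1$. So $(a,\ell a]$ contributes at most $\log(2/\eta^2)+3\eta\log\ell$.
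\end{IEEEproof}

Let $F_1$ be the function $\Phi$ for $\mathcal J=\{k,\dots,\ell-1\}$ and $a=b/\ell$, or $F_1=0$ if $k=\ell$. On $(0,T]$, let $F_2$ be the function $\Phi$ for $\mathcal J=\{\ell\}$ and $a=a_\ell$. On $(T,b]$, let $F_2=f_2^\tau$, which does not depend on $\tau$. Then
\[
\int_0^1\max\{f_1^\tau,f_2^\tau\}\,d\tau\leq\max\{F_1,F_2\}+\frac1\ell\mathbf 1\{t>b/\ell\}.
\]
Indeed, for $t\leq b/\ell$, $F_1$ is $\{0,1\}$-valued and dominates every $f_1^\tau$. For $t>b/\ell$, both functions become indicators that are nondecreasing in $\tau$ once $f_2^\tau$ is raised by at most $1/\ell$. For such indicators, the average of the maximum is the maximum of the averages.

Next, $\max\{F_1,F_2\}-\max\{f_1,f_2\}\leq(F_1-f_1)^++(F_2-f_2)^+$. Lemma \ref{lem:comp} bounds the integral of the first term over $(0,b]$ and that of the second over $(0,T]$. The integral of the second over $(T,b]$ is at most $1+\log(2/\eta)$. Altogether,
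\begin{align*}
r^*-\hat r_-&\leq2.6+\frac52\log2+\frac72\log\frac1\eta+3\eta\log\ell+\frac{\log\ell}{2\ell}\\
&\leq8+\frac72\log(6+\log\ell).
\end{align*}

\subsection{Converse}

For $0<t\leq\gamma_S$, write $S_i=U_i+W_i$, where $U_i$ and $W_i$ are independent Gaussians and $W_i$ has variance $t$. The quantities
\[
M_i(t)=\frac1n\mmse(S_i|C_i,U_i),\qquad H_i(t)=\frac1nH(C_i|U_i)
\]
depend only on $t$ and $\phi_i$, and they are nondecreasing in $t$. Let $\mu(t)\in[0,1]$ be the average of $M_i(t)/t$ over $i$, and let $\bar H(t)$ be the average of $H_i(t)$. Then $r\geq\bar H(\gamma_S)$.

The variable $U_i$ is equivalent to a Gaussian observation of $S_i$ with signal-to-noise parameter $1/t-1/\gamma_S$. Moreover, $H(C_i|U_i)=H(C_i)-I(S_i;U_i)+I(S_i;U_i|C_i)$. The I-MMSE identity \cite{GSV05} states that the derivative of mutual information in this parameter is half the mmse. It gives
\begin{equation}
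\bar H(t'')-\bar H(t')=\frac12\int_{t'}^{t''}(1-\mu(t))\frac{dt}t.\label{eq:immse}
\end{equation}

The main step is to bound $\mu(t)$ at every scale. As $t$ grows, we reveal more of the observations to the decoder, so that those remaining still contain independent noises of variance $t$.

\begin{lemma}\label{lem:mu}
Let $k\leq j\leq\ell$, $a_j>0$, and $T_j=\min\{b,ja_j\}$. For $0<t\leq\gamma_S$,
\[
1-\mu(t)\geq\varphi_j(t)-2t/T_j.
\]
\end{lemma}
\begin{IEEEproof}
We may assume that $2t<T_j$. Let $p'=\lfloor a_j(b-t)/(\theta t)\rfloor$. Since $\theta\leq b/j$,
\begin{equation}
p'\geq\frac{ja_j}t\Big(1-\frac tb\Big)-1\geq\frac{ja_j}t\Big(1-\frac{2t}{T_j}\Big)>0.\label{eq:pprime}
\end{equation}
Take $\mathcal P\subseteq\mathcal A$ with $|\mathcal A|=j$ and $1\leq|\mathcal P|=p\leq p'$. The inverse covariance matrix of $S_{\mathcal P}$ given $S_{\mathcal A\setminus\mathcal P}$ is $b^{-1}(I+\theta a_j^{-1}J)$, where $J$ is the $p\times p$ all-one matrix. So the smallest eigenvalue of the conditional covariance matrix is
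\begin{equation}
\frac{ba_j}{a_j+p\theta}\geq t.\label{eq:eig}
\end{equation}
We can therefore write $S_{\mathcal P}=U_{\mathcal P}+W_{\mathcal P}$, where $W_{\mathcal P}\sim\mathcal N(0,tI)$ is independent of $(U_{\mathcal P},S_{\mathcal A\setminus\mathcal P})$. Given $(U_{\mathcal P},S_{\mathcal A\setminus\mathcal P},C_{\mathcal A})$, the $S_i$ with $i\in\mathcal P$ are independent. Their expected squared errors are $nM_i(t)$.

First take $p=\min\{j,p'\}$. Revealing $(U_{\mathcal P},S_{\mathcal A\setminus\mathcal P})$ can only help in estimating $\sum_{i\in\mathcal A}S_i$, so $jx_j\geq jD_1\geq\sum_{i\in\mathcal P}M_i(t)$. Averaging over $(\mathcal A,\mathcal P)$ gives $\mu(t)\leq jx_j/(pt)$. If $p=j$, this reads $\mu(t)\leq x_j/t$. Otherwise (\ref{eq:pprime}) gives $\mu(t)(1-2t/T_j)\leq x_j/a_j$, and hence $\mu(t)\leq x_j/a_j+2t/T_j$.

Now let $j\geq2$ and $\mathcal P=\{i\}$. The same argument gives $\mmse(S_i-\bar S_{\mathcal A}|C_{\mathcal A})\geq(1-1/j)^2nM_i(t)$. Sum over $i\in\mathcal A$, and average over $\mathcal A$. Since $D_2\leq y_j/2$, we get $t\mu(t)\leq\frac j{j-1}\cdot\frac{y_j}2\leq y_j$. Together with $\mu\leq1$, these bounds prove the lemma.
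\end{IEEEproof}

By Lemma \ref{lem:mu} and (\ref{eq:aj}),
\begin{equation}
1-\mu(t)\geq f_1(t)-4t/b\qquad(t\leq b/2).\label{eq:f1}
\end{equation}
Write $f=\max\{f_1,f_2\}$. For $t\leq T/3$ we also have $1-\mu(t)\geq f(t)-4t/T$. So if $T>0$, then (\ref{eq:immse}) and $\bar H\geq0$ give
\begin{equation}
\bar H(T/3)\geq\frac12\int_0^{T/3}f\frac{dt}t-\frac23.\label{eq:low}
\end{equation}
If $T\geq b/2$, the rest of the integral defining $\hat r_-$ is at most $\frac12\log6$, and we are done. So assume that $T<b/2$.

Above the scale $T$, one observation is nearly determined by the others, and we must treat the encoders jointly. Let $Y(t)$ be $S$ plus independent white Gaussian noise of variance $t$, and put $L(t)=H(C_{[\ell]}|Y(t))/(\ell n)$. Subadditivity and the monotonicity of $\bar H$ give
\begin{equation}
L(t)\leq\bar H(t)\qquad(t\leq b/2).\label{eq:Lup}
\end{equation}
Suppose that $T>0$. By the expression in (\ref{eq:eig}) with $p=1$ and $j=\ell$, the variance of $S_i$ given the other observations is at least $T/2$. Given also $Y_i(T)$, it is at least $T/3$. Hence
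\begin{equation}
L(T)\geq\frac1{\ell n}\sum_iH(C_i|Y_i(T),S_{[\ell]\setminus\{i\}})\geq\bar H(T/3).\label{eq:Llow}
\end{equation}
If $T=0$, we use only $L\geq0$.

The I-MMSE identity also gives $L(t'')-L(t')=\frac12\int_{t'}^{t''}\nu(t)\,dt/t$, where
\[
\nu(t)=\frac{\mmse(S|Y(t))-\mmse(S|Y(t),C_{[\ell]})}{\ell nt}\geq0.
\]
The part of $\mmse(S|Y(t))$ orthogonal to the all-one vector is $n(\ell-1)bt/(b+t)\geq n(\ell-1)t(1-t/b)$. For $T<t\leq b/2$ we use this in two ways.
\begin{itemize}
\item Discard the nonnegative contribution of the all-one direction to $\nu$, and use $D_2\leq y_\ell$. This gives $\nu(t)\geq f_2(t)-t/b$.
\item Use $\mmse(S|Y(t),C_{[\ell]})\leq\ell nt\mu(t)$ together with (\ref{eq:f1}). This gives $\nu(t)\geq f_1(t)-1/\ell-5t/b$.
\end{itemize}
Consequently,
\begin{equation}
\nu(t)\geq f(t)-\frac{5t}b-\frac1\ell\mathbf 1\{f_1(t)>0\}.\label{eq:nu}
\end{equation}

Let $t_1=\inf\{t:f_1(t)\geq1-1/\ell\}$ and $t^*=\min\{b/2,\max\{T,t_1\}\}$. On $(t^*,b/2)$ we have $f=f_1$, because $f_1$ is nondecreasing.

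The set of $t\in(T,t^*)$ with $f_1(t)>0$ has $dt/t$-measure at most $2\log\ell$. Indeed, take such a $t$. If $t>b/\ell^2$, then $t^*<\ell^2t$. Otherwise $\ell t\leq b/\ell$. By (\ref{eq:aj}), $f_1$ has the form $(1-t_0/t)^+$ on $(0,b/\ell]$. So $f_1(\ell t)\geq1-1/\ell$, and $t^*\leq\ell t$.

We now chain these estimates. Use (\ref{eq:immse}) and (\ref{eq:f1}) on $(t^*,b/2)$. Pass from $\bar H$ to $L$ at $t^*$ by (\ref{eq:Lup}), and use (\ref{eq:nu}) on $(T,t^*)$. Return to $\bar H$ by (\ref{eq:Llow}), and use (\ref{eq:low}). The omitted ranges $(T/3,T)$ and $(b/2,b)$ contribute at most $\frac12\log6$ to $\hat r_-$. Therefore
\[
r\geq\bar H(b/2)\geq\hat r_--\frac54-\frac{\log\ell}\ell-\frac23-\frac12\log6\geq\hat r_--4.
\]

\section{Proof of Theorem \ref{thm:fine}}\label{sec:fine}

We keep the notation of Section \ref{sec:pos}. The lower bound in Part 1) follows from $r\geq h_k/k$ and (\ref{eq:top}). For the upper bound, use one Gaussian layer with threshold $k$ and noise variance $q=\min_jq_j$. Its rate is
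\[
\frac{R_k(q)}k=r_0+\frac1{2k}\log\frac{a_k+q}{b+q}\leq r_0+\frac1{2k}\log\frac{a_k}b.
\]

We turn to Part 2), where $v=0$. We already know that $r^*\leq\bar r$. For $|\mathcal A|=i$, (\ref{eq:q}) and (\ref{eq:D}) give $D_1\leq a_iq_i/(a_i+q_i)$. The equality in (\ref{eq:U}) then gives
\begin{equation}
\frac1n\mmse(U|C_{\mathcal A})\leq P_i:=\frac{\sigma^2(b+q_i)}{a_i+q_i}.\label{eq:P}
\end{equation}
The next lemma compares two levels directly.

\begin{lemma}\label{lem:two}
For $k\leq i<j\leq\ell$,
\[
\frac{h_i}i-\frac{h_j}j\geq\frac1{2i}\log\frac{a_j}{b+(j-i)P_i}-\frac1{2j}\log\frac{a_j}b.
\]
\end{lemma}
\begin{IEEEproof}
Let $|\mathcal B|=j$. Han's inequality for conditional entropies \cite[Sec. 17.6]{CT06} states that $\frac1jh(S_{\mathcal B}|C_{\mathcal B})$ is at least the average, over $\mathcal A\subset\mathcal B$ of size $i$, of $\frac1ih(S_{\mathcal A}|S_{\mathcal B\setminus\mathcal A},C_{\mathcal B})$. Since $C_{\mathcal B\setminus\mathcal A}$ is a function of $S_{\mathcal B\setminus\mathcal A}$,
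\[
h(S_{\mathcal A}|S_{\mathcal B\setminus\mathcal A},C_{\mathcal B})=h(S_{\mathcal A}|C_{\mathcal A})-I(S_{\mathcal A};S_{\mathcal B\setminus\mathcal A}|C_{\mathcal A}).
\]
The last term equals $h(S_{\mathcal B\setminus\mathcal A}|C_{\mathcal A})-h(S_{\mathcal B\setminus\mathcal A}|S_{\mathcal A})$. Only the normalized sum of $S_{\mathcal B\setminus\mathcal A}$ depends on $U$. Its mean squared error is at most $b+(j-i)P_i$ given $C_{\mathcal A}$, and it equals $ba_j/a_i$ given $S_{\mathcal A}$. The maximum entropy bound gives
\[
I(S_{\mathcal A};S_{\mathcal B\setminus\mathcal A}|C_{\mathcal A})\leq\frac n2\log\frac{(b+(j-i)P_i)a_i}{ba_j}.
\]
Now substitute $h(S_{\mathcal A}|C_{\mathcal A})=h(S_{\mathcal A})-H(C_{\mathcal A})$, where
\[
\frac{h(S_{\mathcal A})}{in}=\frac12\log(2\pi eb)+\frac1{2i}\log\frac{a_i}b,
\]
and do the same for $\mathcal B$. Averaging over $\mathcal B$ proves the lemma.
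\end{IEEEproof}

Let $k=j_1<\dots<j_p=j^*$ consist of $k$ and the levels at which $\tilde q_j$ strictly decreases. Then
\[
\bar r=\sum_{(i,j)}\Big[\frac{R_i(q_i)}i-\frac{R_j(q_i)}j\Big]+\frac{R_{j^*}(q_{j^*})}{j^*},
\]
where the sum is over consecutive pairs $(i,j)=(j_h,j_{h+1})$. Likewise,
\[
r\geq\frac{h_k}k=\sum_{(i,j)}\Big[\frac{h_i}i-\frac{h_j}j\Big]+\frac{h_{j^*}}{j^*}.
\]
The first inequality in (\ref{eq:top}), together with (\ref{eq:P}), gives $h_{j^*}\geq R_{j^*}(q_{j^*})$.

Fix a consecutive pair, and put $q=q_i\leq q_k$ and
\[
z=\frac{j\sigma^2q}{a_j(b+q)}\leq\frac\xi{1+\xi}.
\]
Direct calculation gives
\begin{gather*}
b+(j-i)P_i=\frac{a_j(b+q)}{a_i+q}\Big(1-\frac ijz\Big),\\
\frac{a_j+q}{b+q}=\frac{a_j}b(1-z).
\end{gather*}
By Lemma \ref{lem:two}, the bracket in the expression for $\bar r$ exceeds $h_i/i-h_j/j$ by at most
\begin{align*}
&\frac1{2i}\log\Big(1-\frac ijz\Big)-\frac1{2j}\log(1-z)\\
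&\qquad=\frac1{2j}\sum_{m\geq2}\frac{z^m}m\Big(1-\Big(\frac ij\Big)^{m-1}\Big)\\
&\qquad\leq\frac12\Big(\frac1i-\frac1j\Big)\sum_{m\geq2}\frac{m-1}mz^m\\
&\qquad\leq\frac12\Big(\frac1i-\frac1j\Big)\big(\xi-\log(1+\xi)\big).
\end{align*}
Summing over the pairs, and using $\xi-\log(1+\xi)\leq\xi^2/2$, completes the proof.

\section{Conclusion}\label{sec:conc}

We have approximated the whole rate-distortion region of robust distributed compression for symmetric Gaussian sources. The errors do not depend on the size of the variances or of the distortions. The exact region is still unknown, even in the multiple description special case. Two more modest questions are whether the factor $\log(k+1)$ in Theorem \ref{thm:pos} and the term of order $\log\log\ell$ in Theorem \ref{thm:neg} can be removed by refining the formulas.

\appendices
\section{Proof of Lemma \ref{lem:lat}}

Put $V=(2\pi eM)^{N/2}$. By Siegel's mean value theorem \cite{Siegel45}, for $N\geq2$ there is a random lattice $\Lambda$ of covolume $V$ with
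\[
\mathbb E\sum_{\lambda\in\Lambda\setminus\{0\}}\psi(\lambda)=\frac1V\int\psi
\]
whenever $\psi$ is a Gaussian density or the indicator of a ball.

Fix $s\in\mathcal S$ and $s'\in(s,M)$. The decoder looks for a unique point of $G+\Lambda$ in the ball of radius $\sqrt{Ns'}$ about the origin. The vector $G$ lies in this ball with probability tending to one. The expected number of other points of $G+\Lambda$ in the ball is at most $(s'/M)^{N/2}$. So the error probability, averaged over $\Lambda$, tends to zero.

Let $\pi$ be the density of $G$. For any $Y$ independent of $G$,
\begin{align*}
I(Y;(Y+G)\bmod\Lambda)&\leq\log V-h(G\bmod\Lambda)\\
&=\frac N2\log\frac Ms+E_\Lambda,
\end{align*}
where
\[
E_\Lambda=\mathbb E_G\log\Big(1+\sum_{\lambda\neq0}\frac{\pi(G+\lambda)}{\pi(G)}\Big)\geq0.
\]
By Jensen's inequality and $s<M$, the mean of $E_\Lambda$ is at most
\begin{align*}
\mathbb E\log\Big(1+\frac1{V\pi(G)}\Big)&\leq\log2+\mathbb E\Big(\frac{\|G\|^2}{2s}-\frac N2\Big)^+\\
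&\leq\log2+\sqrt{N/2}.
\end{align*}
Add the error probability and $E_\Lambda/N$, and sum over $s\in\mathcal S$. The result is nonnegative, and its mean tends to zero. For each $N$, choose a lattice for which it does not exceed its mean.

\end{document}
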